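\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\hh}{\widehat{\mathfrak h}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Quasi-finite modules in arbitrary nullity]{Quasi-finite modules over extended affine Lie algebras of arbitrary nullity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the irreducible quasi-finite modules over an extended affine Lie algebra (EALA) on which the core acts non-trivially. We prove that such a module is either uniformly bounded, and then integrable of level zero, or of highest weight type with a uniformly bounded highest weight space. This holds for every EALA of positive nullity, including the twisted ones and those with no multiloop realization. It was previously known for untwisted EALAs of nullity at most $2$. For toroidal Lie algebras, minimal EALAs and toroidal EALAs of every nullity, we also determine exactly which highest weight type modules are quasi-finite. This completes the classification for these three families.
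\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An irreducible integrable module with finite-dimensional weight spaces over an affine Kac--Moody algebra is a highest weight module, a lowest weight module or a loop module \cite{C,CP}. It is natural to ask how much of this picture survives for extended affine Lie algebras (EALAs). These algebras are graded by a lattice $\Lambda$, whose rank is called the \emph{nullity}, and the affine algebras are the case of nullity $1$. By a theorem of Neher \cite{N}, every EALA is obtained from a Lie torus by adjoining a center and an algebra $\mathcal D$ of derivations. The Lie torus may be an untwisted or a twisted multiloop algebra \cite{ABFP}, or a special linear Lie algebra over a quantum torus with no multiloop realization.

A module is \emph{quasi-finite} if its $\Lambda$-graded components are finite-dimensional. Integrable modules have been classified for several particular algebras, among them the toroidal Lie algebras and minimal EALAs \cite{E1,E2} and the toroidal EALAs \cite{CLT,ESB,TB}. Without integrability, the closest work is that of Pal \cite{P1}, who considers untwisted EALAs and toroidal Lie algebras. He proves that an irreducible quasi-finite module with non-trivial core action is either integrable of level zero or a restricted generalized highest weight module \cite[Theorem 11.5]{P1}. In nullity $2$ he shows that modules of the second kind are of \emph{highest weight type} \cite[Theorem 11.3]{P1}. The corresponding statement in higher nullity is left open there, as is the question of which highest weight type modules are quasi-finite. Related theorems in arbitrary rank are known for full toroidal Lie algebras \cite{P2} and for extended divergence-zero algebras \cite{M}, but neither of these is an EALA.

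In this paper we do the following, always for modules with non-trivial core action.
\begin{itemize}
\item For \emph{every} EALA of positive nullity, we show that an irreducible quasi-finite module is either uniformly bounded or of highest weight type. Its direction and its highest weight space are uniquely determined, and the latter is uniformly bounded (Theorem \ref{T:main}).
\item For toroidal Lie algebras, minimal EALAs and toroidal EALAs of every nullity at least $2$, we list all the irreducible quasi-finite modules of highest weight type (Theorem \ref{T:list}).
\end{itemize}

Our method differs from that of \cite{P1,P2,M}, which analyzes generalized highest weight vectors. We study the set of root vectors that act injectively, as in the work of Fernando \cite{F} and Dimitrov--Mathieu--Penkov \cite{DMP}; for affine algebras see \cite{FT,DG}. This set defines a total order on a quotient of a finite index sublattice of $\Lambda$. A long chain in this order produces a large weight in a fixed graded component. Hence all intervals are finite, and the ordered group is $\ZZ$. This one observation excludes the irrational and the lexicographic orders together, and it uses nothing about $\mathcal D$.

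\smallskip
\noindent\textbf{Organization of the paper.} Section \ref{S2} isolates the properties of EALAs that we need and recalls the toroidal examples. Section \ref{S3} contains the definitions and two lemmas on root vectors. In Section \ref{S4} we construct highest weight vectors in arbitrary nullity. Section \ref{S5} treats the three toroidal families. The main theorems are assembled in Section \ref{S6}.

\smallskip
\noindent\textbf{Notations.} The ground field is $\CC$. We write $U(\mathfrak l)$ for the enveloping algebra of a Lie algebra $\mathfrak l$. The symbol $(\cdot|\cdot)$ denotes an invariant form or the standard bilinear form on $\CC^n$, according to context.

\section{Extended affine Lie algebras and related algebras}\label{S2}

In this section, we describe the class of Lie algebras to which our results apply.

\subsection{The general set-up}
Let $E$ be a Lie algebra with a finite-dimensional abelian ad-diagonalizable subalgebra $H=\fh\oplus C\oplus D$, where $C$ is central in $E$. Linear forms on a summand of $H$ are extended by zero. We assume the following.
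\begin{enumerate}
\item[(H1)] There are a finite irreducible root system $\Delta$ spanning $\fh^*$ (possibly non-reduced, with $0\notin\Delta$) and a subgroup $\Lambda\cong\ZZ^N$ of $D^*$, with $N\geq1$, such that every root of $E$ has the form $\gamma+k$ with $\gamma\in\Delta\cup\{0\}$ and $k\in\Lambda$. The roots with $\gamma\neq0$ are called \emph{real} and form a set $R^\times$.
\item[(H2)] There is an additive map $K:\Lambda\to C$ with the following property. If $\beta=\gamma+k\in R^\times$, then $-\beta\in R^\times$, the root spaces $E_{\pm\beta}=\CC e_{\pm\beta}$ are one-dimensional, and $[e_\beta,e_{-\beta}]$ is a non-zero multiple of
\[
\beta^\vee=\gamma^\vee+\tfrac{2}{(\gamma|\gamma)}K(k).
\]
\item[(H3)] The sets $\Lambda_\gamma=\{k:\gamma+k\in R^\times\}$, $\gamma\in\Delta$, together generate $\Lambda$, and $0\in\Lambda_\gamma$ if $\gamma$ is indivisible.
\end{enumerate}
The \emph{core} $E_c$ is the subalgebra generated by the $e_\beta$, $\beta\in R^\times$. It is an ideal of $E$.

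By \cite[Theorem 6]{N}, recalled in \cite[Section 3]{P1}, every EALA of nullity $N\geq1$ has the form $L\oplus\mathcal C\oplus\mathcal D$. Here $L$ is a centerless Lie torus of type $(\Delta,\Lambda)$, $\mathcal D$ is a graded algebra of skew-centroidal derivations, $\mathcal C$ is its graded dual, and $H=\fh\oplus\mathcal C_0\oplus\mathcal D_0$. We fix such a realization. Then (H1)--(H3) hold with $C=\mathcal C_0$, $D=\mathcal D_0$ and $K(k)(d)=k(d)$, by the axioms of a Lie torus and the formula for the bracket.

Let $\cW$ be the Weyl group of $\Delta$, and put $r_\beta(\lambda)=\lambda-\lambda(\beta^\vee)\beta$ for $\beta\in R^\times\cup\Delta$ and $\lambda\in H^*$. For $\beta\in R^\times$ the operators $\mathrm{ad}\,e_{\pm\beta}$ are nilpotent, so $r_\beta$ preserves $R^\times$. In particular $\Lambda_{w\gamma}=\Lambda_\gamma$ for $w\in\cW$. A direct computation gives
\begin{equation}\label{transl}
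r_{\gamma+l}\,r_\gamma(\lambda)=\lambda+\lambda(\gamma^\vee)\,l\qquad\text{if }l\in\Lambda_\gamma\text{ and }\lambda(K(l))=0 .
\end{equation}
Throughout the paper we put $\Lambda'=12\Lambda$.

\begin{lem}\label{L:roots}
\
\begin{enumerate}
\item $\Lambda_\gamma+\Lambda'=\Lambda_\gamma$ for all $\gamma\in\Delta$.
\item $E_c$ is generated by finitely many real root vectors.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\gamma'\in\Delta$ and $l\in\Lambda_{\gamma'}$. Replacing $\gamma'$ by a $\cW$-conjugate, we may assume that $q=\gamma(\gamma'^\vee)$ is non-zero. Then $|q|\leq4$, so $q$ divides $12$, and $\Lambda_\gamma+ql=\Lambda_\gamma$ by \eqref{transl}. Now use (H3).

(2) Let $b_1,\dots,b_N$ be a basis of $\Lambda$. Choose a finite set $\Sigma\subset\Lambda$ containing $0$, the $12b_i$, and representatives of $\Lambda/48\Lambda$. Let $\mathfrak k$ be generated by the $e_{\pm(\gamma+l)}$ with $\gamma\in\Delta$ and $l\in\Sigma\cap\Lambda_\gamma$. The set of real roots $\beta$ with $e_\beta\in\mathfrak k$ is stable under the corresponding reflections. Apply \eqref{transl} to the indivisible root in $\{\gamma,\gamma/2\}$: the set is stable under $\gamma+k\mapsto\gamma+k\pm48b_i$. By (1) it is all of $R^\times$.
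\end{proof}

\subsection{Toroidal examples}\label{SS:tor}
Let $\fg=\mathfrak n^-\oplus\fh\oplus\mathfrak n^+$ be a finite-dimensional simple Lie algebra, and let $n\geq1$ and $\nu\in\CC$. For $r\in\ZZ^{n+1}$ and $u\in\CC^{n+1}$ write $t^r=t_0^{r_0}\cdots t_n^{r_n}$ and
\[
K(u,r)=\sum_{i=0}^nu_it^rK_i,\qquad \partial(u,r)=\sum_{i=0}^nu_it^rd_i .
\]
Let $\cZ$ be the span of the $K(u,r)$ modulo the relations $K(r,r)=0$. Let $\cS_{n+1}$ be the span of the $\partial(u,r)$ with $(u|r)=0$. The \emph{toroidal EALA} is
\[
\tau^{\cS}_{n+1}=\fg\otimes\CC[t_0^{\pm1},\dots,t_n^{\pm1}]\oplus\cZ\oplus\cS_{n+1}.
\]
The first two summands form the core, $\cZ$ is central in the core, and
\begin{equation}\label{brackets}
\begin{aligned}
[x\otimes t^r,y\otimes t^s]&=[x,y]\otimes t^{r+s}+(x|y)K(r,r+s),\\
[\partial(u,r),x\otimes t^s]&=(u|s)\,x\otimes t^{r+s},\\
[\partial(u,r),K(w,s)]&=(u|s)K(w,r+s)+(u|w)K(r,r+s),\\
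[\partial(u,r),\partial(w,s)]&=\partial\big((u|s)w-(w|r)u,\,r+s\big)-\nu(u|s)(w|r)K(r,r+s).
\end{aligned}
\end{equation}
The \emph{toroidal Lie algebra} $\tau^{tor}_{n+1}$ is the sum of the core and $D=\sum_i\CC d_i$. The \emph{minimal EALA} $\tau^M_{n+1}$ is the quotient of $\tau^{tor}_{n+1}$ by the span of the $K(u,r)$ with $r\neq0$. All three satisfy (H1)--(H3) with $\Lambda=\ZZ^{n+1}$.

The group $GL(n+1,\ZZ)$ acts on each of them by changes of coordinates. Moreover, every linear form on $D$ extends to a character vanishing on $\fh\oplus C$ and on all root spaces of non-zero roots. Tensoring a module with such a character is called a \emph{grade shift}.

\section{Preliminaries on quasi-finite modules}\label{S3}

In this section and the next, $E$ is any Lie algebra satisfying (H1)--(H3).

\subsection{Definitions}
An $E$-module is \emph{quasi-finite} if $D$ acts diagonalizably with finite-dimensional weight spaces. It is \emph{uniformly bounded} if their dimensions are bounded.

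Let $V$ be irreducible and quasi-finite. Fix $\mu\in D^*$ with $V=\bigoplus_{k\in\Lambda}V(k)$, where $V(k)$ is the $D$-weight space of weight $\mu+k$. Put $\operatorname{supp}V=\{k:V(k)\neq0\}$. The subalgebra $C$ acts by scalars, and we let $c(k)$ be the scalar by which $K(k)$ acts. The module has \emph{level zero} if $c=0$. It is \emph{integrable} if every $e_\beta$ acts locally nilpotently.

For indivisible $\gamma\in\Delta$, each $V(k)$ is a finite-dimensional module over the copy of $\mathfrak{sl}_2$ spanned by $e_{\pm\gamma}$ and $\gamma^\vee$. Hence $V=\bigoplus_{\lambda\in H^*}V_\lambda$ is an $H$-weight module, and its set of weights $P$ is $\cW$-invariant. Moreover
\begin{equation}\label{sl2}
\lambda(\gamma^\vee)\in\ZZ\quad\text{and}\quad|\lambda(\gamma^\vee)|<\dim V(k)\qquad\text{if }0\neq V_\lambda\subseteq V(k).
\end{equation}

\subsection{Highest weight type modules}\label{SS:hw}
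Fix a positive system $\Delta^+$, and let $\phi:\Lambda\to\ZZ$ be a homomorphism that is zero or surjective. Call a root $\gamma+k$ positive if $\phi(k)>0$, or if $\phi(k)=0$ and $\gamma\in\Delta^+$. This gives a triangular decomposition
\[
E=E_-\oplus\ft_\phi\oplus E_+,\qquad \ft_\phi=\bigoplus_{k\in\ker\phi}E_k .
\]
Let $T$ be an irreducible $H$-weight module over $\ft_\phi$, and let $E_+$ act on it by zero. The induced $E$-module has a unique irreducible quotient $V_\phi(T)$. If $\phi\neq0$, we say that $V_\phi(T)$ is of \emph{highest weight type}. For untwisted EALAs of nullity $2$ this is the notion of \cite[Section 10]{P1}.

We use three standard consequences of the PBW theorem.
\begin{enumerate}
\item[(V1)] Let $V$ be an irreducible weight module and $T=\{v\in V:E_+v=0\}$. If $T\neq0$, then $T$ is irreducible over $\ft_\phi$ and $V\cong V_\phi(T)$. Conversely, $T$ is recovered from $V_\phi(T)$ in this way.
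\item[(V2)] If a weight module contains an irreducible $\ft_\phi$-submodule $T$ killed by $E_+$, then $V_\phi(T)$ is a subquotient of it.
\item[(V3)] An ideal $\mathfrak i$ of $E$ kills $V_\phi(T)$ if and only if $\mathfrak i\cap\ft_\phi$ kills $T$. (Carry out the construction for $E/\mathfrak i$.)
\end{enumerate}

\subsection{Injective roots}
Let $V$ be irreducible and quasi-finite, and let $I$ be the set of $\beta\in R^\times$ for which $e_\beta$ acts injectively on $V$. The following lemma is standard in the theory of weight modules \cite{F,DMP}; we include the proof.

\begin{lem}\label{L:shadow}
Let $\beta\in R^\times$.
\begin{enumerate}
\item If $\beta\notin I$, then $e_\beta$ acts locally nilpotently.
\item $\beta\in I$ if and only if $P+j\beta\subseteq P$ for some $j\geq1$. In particular, $\beta\in I$ if $\beta$ is a non-negative rational combination of elements of $I$.
\item If $\pm\beta\notin I$, then $r_\beta$ preserves $P$ and $I$, and $\lambda(\beta^\vee)\in\ZZ$ for $\lambda\in P$. Moreover $e_\beta$ is injective on $V_\lambda$ whenever $\lambda(\beta^\vee)<0$.
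\item $I$ is $\cW$-invariant and contains no element of $\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\mathrm{ad}\,e_\beta$ is nilpotent, the vectors killed by a power of $e_\beta$ form a submodule.

(2) If $\beta\in I$, then $P+\beta\subseteq P$. Conversely, suppose that $\beta\notin I$ and that $\lambda+j\beta\in P$ for infinitely many $j\geq0$. By (1), for infinitely many $j$ there is a non-zero $v_j\in V_{\lambda+j\beta}$ killed by $e_\beta$. Put $a=\lambda(\beta^\vee)$. The vector $e_\beta^je_{-\beta}^jv_j$ is a non-zero multiple of $(a+j+1)\cdots(a+2j)v_j$, so $e_{-\beta}^jv_j\neq0$ for large $j$. These vectors lie in $V_\lambda$. The Casimir element of $\mathfrak{sl}_2$ acts on them by the scalars $(a+2j)(a+2j+2)$, which are distinct for large $j$. This contradicts $\dim V_\lambda<\infty$.

(3) This is $\mathfrak{sl}_2$-theory, together with (2) for the invariance of $I$.

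(4) If $\gamma\in\Delta$ is a root of $E$, then $e_\gamma$ preserves each $V(k)$ and is nilpotent there. Now apply (3).
\end{proof}

\begin{lem}\label{L:bounded}
Let $\Lambda_1\subseteq\Lambda$ be a subgroup, and let $X=\bigoplus_{k\in k_0+\Lambda_1}V(k)$ be non-zero. If $X$ is uniformly bounded, then it has finitely many $\fh$-weights. If it has finitely many $\fh$-weights, then every $e_{\gamma+l}$ with $l\in\Lambda_1$ is nilpotent on $X$, and $c(\Lambda_1)=0$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{sl2}. If $X$ has $p$ distinct $\fh$-weights, then $e_{\gamma+l}^pX=0$ for all such real roots. Let $\gamma$ be indivisible, let $l\in12\Lambda_1$, and let $\lambda$ be a weight of $X$. By $\mathfrak{sl}_2$-theory,
\[
\big|\lambda((\gamma+jl)^\vee)\big|=\Big|\lambda(\gamma^\vee)+\tfrac{2j}{(\gamma|\gamma)}c(l)\Big|<p\qquad\text{for all }j\in\ZZ .
\]
Hence $c(l)=0$, and so $c(\Lambda_1)=0$.
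\end{proof}

\section{Quasi-finite modules in arbitrary nullity}\label{S4}

In this section, $V$ is an irreducible quasi-finite $E$-module with $E_cV\neq0$. We fix an indivisible root $\alpha\in\Delta$. By Lemma \ref{L:roots}, we have $\pm\alpha+\Lambda'\subseteq R^\times$.

\subsection{Non-integrable modules}

\begin{prop}\label{P:order}
If $V$ is not integrable, then there is a surjective homomorphism $\phi:\Lambda\to\ZZ$ such that, for $l\in\Lambda'$,
\[
\alpha+l\in I\iff\phi(l)<0 .
\]
\end{prop}

\begin{proof}
Put $S=\{l\in\Lambda':\alpha+l\in I\}$ and $F=\Lambda'\setminus(S\cup-S)$. By Lemma \ref{L:shadow}(4), $0\notin S$, and $l\in S$ if and only if $-\alpha+l\in I$.

\smallskip
\noindent\textbf{Claim 1.} $S\neq\emptyset$ and $S+S\subseteq S$. In particular $S\cap-S=\emptyset$.

Choose $\gamma+l\in I$. The orbit $\cW\gamma$ spans $\QQ\Delta$, so $\alpha=\sum_{w\in\cW}q_w\,w\gamma$ with $q_w\in\QQ$. Since $\sum_ww\gamma=0$, we may add a constant to all the $q_w$. We may therefore assume that they are positive and that their sum $j$ lies in $12\ZZ$. Then $\alpha+jl=\sum_wq_w(w\gamma+l)$ belongs to $I$ by Lemma \ref{L:shadow}(2), so $jl\in S$. If $k,l\in S$, the same lemma and the identity
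\[
\alpha+k+l=(\alpha+k)+\tfrac12(\alpha+l)+\tfrac12(-\alpha+l)
\]
give $k+l\in S$.

\smallskip
\noindent\textbf{Claim 2.} $S+F\subseteq S$, and $F$ is a subgroup of $\Lambda'$.

Let $k\in F$. Then $\pm(\alpha+k)\notin I$, so $r_{\alpha+k}r_\alpha$ preserves $I$. By \eqref{transl},
\begin{equation}\label{period}
S+2k=S\qquad(k\in F).
\end{equation}
Let $l\in S$. Then $2(l+k)\in S$ by Claim 1 and \eqref{period}. If $l+k\in-S$, then $2(l+k)\in S\cap-S$, which is impossible. If $l+k\in F$, then \eqref{period} gives $0\in S$, which is also impossible. Hence $l+k\in S$.

Clearly $0\in F=-F$. If $k,k'\in F$ and $k+k'\in\pm S$, then $k=(k+k')-k'\in\pm S$, a contradiction. So $F$ is a subgroup.

\smallskip
By Claims 1 and 2, $G=\Lambda'/F$ is a non-zero totally ordered group, whose positive elements are the images of the elements of $S$.

\smallskip
\noindent\textbf{Claim 3.} Every interval of $G$ is finite.

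Fix $\lambda\in P$ and $k\in S$. A chain $0<g_1<\dots<g_r=k+F$ in $G$ gives a decomposition $k=l_1+\dots+l_r$ with $l_i\in S$. The operator $e_{\alpha+l_1}\cdots e_{\alpha+l_r}$ is injective, so $\lambda+r\alpha+k\in P$. The $D$-weight of $\lambda+r\alpha+k$ does not depend on $r$. Hence $r$ is bounded, by \eqref{sl2}.

\smallskip
By Claim 3, $G$ has a least positive element, and every positive element is a multiple of it. Thus there is an isomorphism of ordered groups $\iota:G\to\ZZ$. Take $\phi(k)=-\iota(12k+F)$.
\end{proof}

\subsection{Existence of highest weight vectors}
The next lemma allows us to treat non-integrable modules and integrable modules of non-zero level together.

\begin{lem}\label{L:direction}
Suppose that $V$ is not an integrable module of level zero. Then there is a surjective homomorphism $\phi:\Lambda\to\ZZ$ such that, for $l\in\Lambda'$ with $\phi(l)<0$,
\begin{equation}\label{star}
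e_{\alpha+l}\text{ is injective on }V_\lambda\text{ whenever }12\,\lambda(\alpha^\vee)<-\phi(l).
\end{equation}
\end{lem}

\begin{proof}
If $V$ is not integrable, use Proposition \ref{P:order}. Let $V$ be integrable with $c\neq0$. For $\lambda\in P$ and $l\in\Lambda'$,
\[
\tfrac2{(\alpha|\alpha)}c(l)=\lambda((\alpha+l)^\vee)-\lambda(\alpha^\vee)\in\ZZ .
\]
This non-zero homomorphism $\Lambda'\to\ZZ$ can be written as $q\phi/12$, where $q$ is a positive integer and $\phi:\Lambda\to\ZZ$ is surjective. Under the hypotheses of \eqref{star} we get $\lambda((\alpha+l)^\vee)\leq\lambda(\alpha^\vee)+\phi(l)/12<0$. Now apply Lemma \ref{L:shadow}(3).
\end{proof}

\begin{prop}\label{P:top}
Let $V$ and $\phi$ be as in Lemma \ref{L:direction}.
\begin{enumerate}
\item For each $j\in\ZZ$, $\dim V(k)$ is bounded on the half-space $\{k:\phi(k)\geq j\}$.
\item $\phi$ is bounded above on $\operatorname{supp}V$.
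\item No other surjective homomorphism $\Lambda\to\ZZ$ is bounded above on $\operatorname{supp}V$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The weight spaces with $\lambda(\alpha^\vee)\leq0$ account for at least half of the dimension of $V(k)$. So \eqref{star} gives
\begin{equation}\label{half}
\dim V(k)\leq2\dim V(k+l)\qquad(l\in\Lambda',\ \phi(l)<0).
\end{equation}
Choose representatives $k_1,\dots,k_s$ of $\Lambda/\Lambda'$ with $\phi(k_i)<j$. Then $\dim V(k)\leq2\max_i\dim V(k_i)$ whenever $\phi(k)\geq j$.

(2) Let $k\in\operatorname{supp}V$, and choose $i$ with $k_i-k\in\Lambda'$. Suppose that $\phi(k)-\phi(k_i)\geq24r^2$ for some integer $r\geq1$. Since $\phi(\Lambda')=12\ZZ$, we can write
\[
k_i-k=l_1+\dots+l_r,\qquad l_p\in\Lambda',\quad\phi(l_p)\leq-24r .
\]
By $\mathfrak{sl}_2$-theory, $V(k)$ contains a non-zero weight vector $v$ on which $\alpha^\vee$ acts by $0$ or $1$. Apply $e_{\alpha+l_1},\dots,e_{\alpha+l_r}$ to $v$ in turn. Before each step the eigenvalue of $\alpha^\vee$ is at most $2r-1$, so by \eqref{star} no step gives zero. We obtain a non-zero vector of $V(k_i)$ on which $\alpha^\vee$ has eigenvalue at least $2r$. By \eqref{sl2}, $2r<\dim V(k_i)$. Hence $r$ is bounded, and so is $\phi(k)$ from above.

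(3) Let $\phi'$ be such a homomorphism. By \eqref{half}, $\operatorname{supp}V$ is stable under adding any $l\in\Lambda'$ with $\phi(l)<0$. So $\phi'(l)\leq0$ for all such $l$. Apply this to $l+jl_0$ with $l_0\in\Lambda'\cap\ker\phi$ and $j\in\ZZ$: we find that $\phi'$ vanishes on $\ker\phi$. Hence $\phi'=\pm\phi$, and the sign is $+$.
\end{proof}

Let $j_0$ be the maximum of $\phi$ on $\operatorname{supp}V$. We call $\bigoplus_{\phi(k)=j_0}V(k)$ the \emph{top layer} of $V$.

\begin{cor}\label{C:hw}
Let $V$ and $\phi$ be as in Lemma \ref{L:direction}. Then $V\cong V_\phi(T)$, where $T$ is uniformly bounded and lies in the top layer. Moreover $c(\ker\phi)=0$, and every $e_{\gamma+l}$ with $l\in\ker\phi$ is nilpotent on the top layer.
\end{cor}

\begin{proof}
The top layer is uniformly bounded, so Lemma \ref{L:bounded} applies to it. A vector of maximal $\fh$-weight in the top layer is killed by $E_+$. Now use (V1).
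\end{proof}

\subsection{Level zero integrable modules}

\begin{prop}\label{P:zero}
If $V$ is integrable of level zero, then $V$ is uniformly bounded and $\operatorname{supp}V$ contains a coset of $\Lambda'$.
\end{prop}

\begin{proof}
Here $\lambda((\alpha+l)^\vee)=\lambda(\alpha^\vee)$. So for \emph{every} $l\in\Lambda'$, the operator $e_{\alpha+l}$ is injective on $V_\lambda$ when $\lambda(\alpha^\vee)<0$. Let $k_1,\dots,k_s$ represent $\Lambda/\Lambda'$ and put $M=\max_i\dim V(k_i)$. Then the part of any $V(k)$ on which $\alpha^\vee$ has negative eigenvalues has dimension at most $M$. Every non-zero $\fh$-weight has a $\cW$-conjugate that is negative on $\alpha^\vee$. Hence the non-zero $\fh$-weight spaces of $V(k)$ have total dimension at most $|\cW|M$.

Let $e_{\beta_1},\dots,e_{\beta_p}$ generate $E_c$, as in Lemma \ref{L:roots}. The vectors killed by the ideal $E_c$ form a proper submodule, which must be zero. So $v\mapsto(e_{\beta_1}v,\dots,e_{\beta_p}v)$ is injective. On the zero $\fh$-weight space of $V(k)$, each component of this map takes values in a non-zero $\fh$-weight space of one graded component. Therefore $\dim V(k)\leq(p+1)|\cW|M$.

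Finally, since $E_cV\neq0$, some $\lambda\in P$ has $\lambda(\alpha^\vee)<0$. Then $\lambda+\alpha+\Lambda'\subseteq P$.
\end{proof}

\section{Highest weight type modules over the toroidal families}\label{S5}

In this section, $E$ is $\tau^{tor}_{n+1}$ or $\tau^{\cS}_{n+1}$, and $\phi(r)=r_0$. We determine the $\ft_\phi$-modules $T$ for which $V_\phi(T)$ is quasi-finite with non-trivial core action.

Write $\ft=\ft_\phi$ and $A=\CC[t_1^{\pm1},\dots,t_n^{\pm1}]$, and identify $\ker\phi$ with $\ZZ^n$. Put
\[
\hh=\fh\oplus\CC K_0,\qquad\mathfrak u=\hh\oplus\CC d_0,\qquad\cZ'=\operatorname{span}\{t^mK_i:m\in\ZZ^n,\ 1\leq i\leq n\}.
\]
For $m\in\ZZ^n$ and $h\in\fh$, set $h(m)=h\otimes t^m$, $K_0(m)=t^mK_0$ and $d_0(m)=t^md_0$. This defines $x(m)$ for all $x\in\mathfrak u$. By \eqref{brackets}, $\cZ'$ is an ideal of $\ft$, and
\[
\ft/\cZ'=(\hh\otimes A)\rtimes D\quad\text{for }\tau^{tor}_{n+1},\qquad
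\ft/\cZ'=(\mathfrak u\otimes A)\rtimes\cS_n\quad\text{for }\tau^{\cS}_{n+1}.
\]
The first factors are abelian. The algebra $\cS_n$ is formed with the variables $t_1,\dots,t_n$, so that $\cS_1=\CC d_1$.

\subsection{The highest weight spaces}\label{SS:T}
A function on $\ZZ^n$ is \emph{exp-polynomial} if it is a finite sum of functions $p(m)a^m$, with $p$ a polynomial and $a\in(\CC^\times)^n$. Equivalently, its translates span a finite-dimensional space. An exp-polynomial function that vanishes on a ray vanishes on the whole line through that ray. So if it vanishes on an open half-space, it is zero. This has two consequences for an exp-polynomial function $f$.
\begin{enumerate}
\item[(E1)] If $f$ is constant on $\ZZ^n\setminus\{0\}$, then it is constant.
\item[(E2)] If $f\neq0$, its support spans $\mathbb R^n$ as a convex cone. So every submonoid of $\ZZ^n$ containing the support is a subgroup of finite index.
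\end{enumerate}

\begin{dfn}
A linear form $\psi$ on $\hh\otimes A$ is \emph{admissible} if $\kappa(m):=\psi(K_0(m))$ is exp-polynomial and
\begin{equation}\label{eval}
\psi(h(m))=\sum_{i=1}^s\lambda_i(h)\,a_i^m\qquad(h\in\fh,\ m\in\ZZ^n)
\end{equation}
for some $s\geq0$, dominant integral weights $\lambda_i$ and points $a_i\in(\CC^\times)^n$.
\end{dfn}

For $\tau^{tor}_{n+1}$, let $\psi$ be a linear form on $\hh\otimes A$. For $\tau^{\cS}_2$, let it be a linear form on $\mathfrak u\otimes A$. Let $A_\psi$ be the unital subalgebra of $A$ generated by the elements $\psi(x(m))t^m$. It is a $\ft$-module: $x(m)$ acts as multiplication by $\psi(x(m))t^m$, the $d_i$ with $i\geq1$ act as derivations, $\cZ'$ acts by zero, and in the first case $d_0$ acts by zero. If $\psi$ is non-zero and admissible on $\hh\otimes A$, then by (E2) $A_\psi$ is the group algebra of a subgroup of finite index, and it is irreducible.

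Conversely, in these two cases every irreducible quasi-finite $\ft/\cZ'$-module is a grade shift of some $A_\psi$ (see \cite{C,E1}). Indeed, it is a graded-simple quotient of a commutative graded algebra. So it is a graded field with degree zero part $\CC$, that is, the group algebra of a subgroup of $\ZZ^n$.

For $\tau^{\cS}_{n+1}$ with $n\geq2$, take a dominant integral weight $\lambda$, scalars $\kappa_0,\delta_0$, a finite-dimensional irreducible $\mathfrak{sl}_n$-module $W$, and $\xi\in\CC^n$. Define $T(\lambda,\kappa_0,\delta_0,W,\xi)=W\otimes A$ as follows. The elements $h(m)$, $K_0(m)$ and $d_0(m)$ act as multiplication by $\lambda(h)t^m$, $\kappa_0t^m$ and $\delta_0t^m$. The ideal $\cZ'$ acts by zero, and $\cS_n$ acts by
\begin{equation}\label{tensor}
\partial(u,r)(w\otimes t^k)=\big((u|k+\xi)w+(ru^{T})w\big)\otimes t^{k+r}.
\end{equation}
If $(\lambda,\kappa_0)\neq(0,0)$, this module is irreducible. Indeed, a submodule is stable under $A$, and the matrices $ru^T$ generate $\mathfrak{sl}_n$.

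\subsection{Necessary conditions}
In this subsection, $V=V_\phi(T)$ is as in Corollary \ref{C:hw}. In particular $T$ is uniformly bounded and $K_1,\dots,K_n$ act by zero. We fix $h\in\fh$ with $(h|h)=1$. The first lemma is a variant of a result of Rao \cite{E2}.

\begin{lem}\label{L:center}
$\cZ'T=0$.
\end{lem}

\begin{proof}
The algebra $\fh$ acts on $T$ by a single weight $\lambda$. The algebra $\mathfrak l=\fg\otimes A\oplus\cZ'$ is generated by real root vectors that are nilpotent on the top layer. If $\lambda=0$, all of them kill $T$ by $\mathfrak{sl}_2$-theory, and we are done.

Suppose that $p=\lambda(\gamma^\vee)\neq0$ for some $\gamma\in\Delta$. Any graded submodule $T'$ of $T$ over $\fh\otimes A\oplus\cZ'$ is the $\lambda$-weight space of $U(\mathfrak l)T'$. By \eqref{transl}, the dimensions of its graded components are $p\ZZ^n$-periodic. Hence there is a minimal non-zero such $T'$. The vectors of $T$ killed by the ideal $\cZ'$ form a submodule, so it suffices to prove that $\cZ'T'=0$.

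Each homogeneous element of $\cZ'$ acts on $T'$ by zero or invertibly. Let $\Gamma$ be the group generated by the degrees of those that act invertibly. For each degree in $\Gamma$, a product of such operators and their inverses gives an automorphism of $T'$ of that degree, and these automorphisms commute. Suppose that $z=K(k,m)$ acts invertibly, where $k,m\in\ZZ^n$. Then $m\in\Gamma$ and $[h(jk),h(m-jk)]=jz$.

\emph{Case 1: $jk\in\Gamma$ for some $j\geq1$.} Choose automorphisms $f,f'$ as above, of degrees $-jk$ and $jk-m$. Then
\[
[f\,h(jk),\,f'h(m-jk)]=jff'z .
\]
The right side is a degree zero automorphism of $T'$, hence a non-zero scalar. The left side is a commutator of degree zero operators, so it has trace zero on each graded component. This is a contradiction.

\emph{Case 2: $jk\notin\Gamma$ for all $j\geq1$.} For $j=1,2$ put $p_j=h(jk)$ and $q_j=(jz)^{-1}h(m-jk)$. Elements of $\cZ'$ of degree outside $\Gamma$ act by zero. Hence $[p_i,q_j]=\delta_{ij}$ and $[p_1,p_2]=[q_1,q_2]=0$. The second Weyl algebra is simple, so it acts faithfully on $T'$. The operators $x=p_1^2q_2$ and $q_2p_2$ have degree zero, and $[q_2p_2,x]=x$. So $x$ is nilpotent on each graded component. By uniform boundedness a power of $x$ kills $T'$. This contradicts faithfulness, since the Weyl algebra is a domain.
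\end{proof}

\begin{lem}\label{L:adm}
Let $T'\subseteq T$ be a graded subspace, identified with a graded subspace of $A$ containing $1$. Suppose that for $x\in\hh$ each $x(m)$ acts on $T'$ as multiplication by $\psi(x(m))t^m$. Then $\psi$ is admissible.
\end{lem}

\begin{proof}
By Lemma \ref{L:center}, $U(\mathfrak l)T'$ is a module over $\fg\otimes A$, and it is locally finite over $\fg$. Let $T''\subset T'$ be the kernel of evaluation at $(1,\dots,1)$. Then $U(\mathfrak l)T'/U(\mathfrak l)T''$ is a non-zero highest weight $\fg\otimes A$-module with highest weight $\psi|_{\fh\otimes A}$. A highest weight $\fg\otimes A$-module that is locally finite over $\fg$ is finite-dimensional, and its irreducible quotient is a tensor product of evaluation modules \cite{FL,CFK}. This proves \eqref{eval}.

Put $h^\pm(m)=h\otimes t_0^{\pm1}t^m$. All commutators of these elements are central in the core. Also $h^+(a)T=0$, and $[h^+(a),h^-(m)]\equiv K_0(a+m)$ modulo $\cZ'$. Let $v_m=h^-(m)h^-(-m)\cdot1$. Then
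\[
h^+(a)h^+(b)\,v_m=\big(\kappa(a+m)\kappa(b-m)+\kappa(a-m)\kappa(b+m)\big)\,t^{a+b}.
\]
All the $v_m$ lie in one graded component of $V$. Writing $f_m=\kappa(\,\cdot+m)$, we conclude that the tensors $f_m\otimes f_{-m}+f_{-m}\otimes f_m$ span a finite-dimensional space. So they lie in $\mathcal F\otimes\mathcal F$ for some finite-dimensional space $\mathcal F$ of functions. If $\kappa\neq0$, contracting these tensors with linear forms shows that $f_m\in\mathcal F$ for every $m$. Hence $\kappa$ is exp-polynomial.
\end{proof}

For $E=\tau_2^{\cS}$ put $y_j(a)=t_0^jt_1^a(jd_1-ad_0)$, where $j,a\in\ZZ$. By \eqref{brackets},
\begin{equation}\label{yy}
[y_j(a),y_{-j}(b)]\equiv-j(a+b)^2d_0(a+b)+\nu j^3(a+b)^2K_0(a+b)\pmod{\cZ'}.
\end{equation}

\begin{prop}\label{P:nec1}
Let $E=\tau^{tor}_{n+1}$ or $E=\tau^{\cS}_2$. Up to a grade shift, $T\cong A_\psi$, where $\psi$ is non-zero and admissible on $\hh\otimes A$. If $E=\tau_2^{\cS}$, then $m\mapsto m^2\psi(d_0(m))$ is also exp-polynomial.
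\end{prop}

\begin{proof}
The first assertion follows from Lemmas \ref{L:center} and \ref{L:adm} and from (V3). Let $E=\tau_2^{\cS}$. By (E2), $A_\psi=\CC[t_1^{\pm p}]$ for some $p\geq1$. The vectors $y_{-1}(b)\,t_1^{-b}$ with $b\in p\ZZ$ lie in one graded component of $V$. By \eqref{yy},
\[
y_1(a)\,y_{-1}(b)\,t_1^{-b}=g(a+b)\,t_1^a,\qquad g(m)=m^2\big(\nu\kappa(m)-\psi(d_0(m))\big).
\]
So the translates of $g$ by $p\ZZ$ span a finite-dimensional space. The same then holds for all its translates, and $g$ is exp-polynomial.
\end{proof}

For $n\geq2$ we use a theorem of Billig and Talboom \cite[Sections 4 and 5]{BT}. Let $J$ be an $\cS_n$-module on which $d_1,\dots,d_n$ are diagonalizable, and which is also a free $A$-module of finite rank satisfying the Leibniz rule. If $J$ is irreducible under the joint action, then $J\cong W\otimes A$ for a finite-dimensional irreducible $\mathfrak{sl}_n$-module $W$. Up to a shift of the eigenvalues of the $d_i$, the action is \eqref{tensor} for some $\xi\in\CC^n$.

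The reduction to this theorem follows the strategy of \cite{GLZ,M}, where a single copy of $A$ takes the place of $\mathfrak u\otimes A$.

\begin{prop}\label{P:nec2}
Let $E=\tau^{\cS}_{n+1}$ with $n\geq2$. Up to a grade shift, $T\cong T(\lambda,\kappa_0,\delta_0,W,\xi)$ with $(\lambda,\kappa_0)\neq(0,0)$.
\end{prop}

\begin{proof}
By Lemma \ref{L:center}, the operators $x(m)$ with $x\in\mathfrak u$ generate a commutative unital $\ZZ^n$-graded algebra $B\subseteq\operatorname{End}T$. The algebra $\cS_n$ acts on $B$ by derivations, with
\begin{equation}\label{der}
[\partial(u,r),x(k)]=(u|k)\,x(k+r).
\end{equation}
If $k$ and $l$ are linearly independent, it follows that $x(l)=\vartheta(x(k))$ for one of these derivations $\vartheta$. If $J$ is a nilpotent $\cS_n$-stable ideal of $B$, then $JT$ is a proper submodule, so $J=0$.

For $b\in B$ and $y\in\ft$ we have $[b,[b,y]]=0$ on $T$. So the vectors killed by a power of $b$ form a submodule. Since $T$ is irreducible and uniformly bounded, every element of $B_0$ is therefore a scalar plus a nilpotent.

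\smallskip
\noindent\textbf{Claim 1.} If $a=x(m)$ is nilpotent for some $m\neq0$, then $x(k)=0$ for all $k\neq0$.

Let $J_m$ be the ideal generated by the $x(k)$ with $k\notin\QQ m$. Its generators have the form $\vartheta(a)$. Suppose that $a^qJ_m^s=0$ with $q\geq1$. Apply $\vartheta$ to $a^qb_1\cdots b_s=0$, where $b_i\in J_m$, and multiply by a further element of $J_m$. This gives $a^{q-1}J_m^{s+2}=0$. By induction $J_m$ is nilpotent. In particular $x(m')$ is nilpotent for $m'\notin\QQ m$, so $J_{m'}$ is nilpotent as well. The ideal $J_m+J_{m'}$ is generated by all $x(k)$ with $k\neq0$. It is nilpotent and $\cS_n$-stable, hence zero.

\smallskip
\noindent\textbf{Claim 2.} There is $x_0\in\mathfrak u$ such that $x_0(k)$ is invertible for all $k\neq0$, and $B\cong A$ as a graded algebra.

Suppose that $x(m)=0$ for all $x\in\mathfrak u$ and $m\neq0$. Apply Lemma \ref{L:adm} to the line through a weight vector. By (E1), $\hh\otimes A$ kills $T$, which contradicts (V3). So by Claim 1 some $x_0(m)$ with $m\neq0$ is not nilpotent. Choose a minimal prime $\mathfrak p$ of $B$ that does not contain it.

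Every minimal prime is stable under each derivation $\vartheta$. Indeed, if $b\in\mathfrak p$, then $sb^q=0$ for some $s\notin\mathfrak p$ and $q\geq1$, and applying $\vartheta^q$ gives $q!\,s\,\vartheta(b)^q\in\mathfrak p$. Hence \eqref{der}, applied at most twice, shows that $x_0(k)\notin\mathfrak p$ for all $k\neq0$. So $x_0(k)x_0(-k)\in B_0$ is not nilpotent, and it is therefore invertible.

Thus $B$ has units in all degrees, and $B\cong B_0\otimes A$. The algebra $B_0$ acts faithfully on one graded component of $T$. So it is finite-dimensional, and local with nilpotent maximal ideal $\mathfrak m$. The nilpotent ideal $\mathfrak mB$ is the unique minimal prime of $B$, so it is $\cS_n$-stable. Hence $\mathfrak m=0$.

\smallskip
\noindent\textbf{Claim 3.} The isomorphism $B\cong A$ can be chosen so that $\cS_n$ acts on $A$ in the natural way and $x(k)=\psi(x)t^k$ for all $k\neq0$, where $\psi\in\mathfrak u^*$.

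Write $x(k)=\psi(x,k)t^k$. Let $r,u\in\ZZ^n$ with $u\neq0$ and $(u|r)=0$. The derivation $\partial(u,r)$ of $B$ sends $t^k$ to $\ell(k)t^{k+r}$ for some additive function $\ell$. By \eqref{der},
\[
\ell(k)\,\psi(x,k)=(u|k)\,\psi(x,k+r).
\]
Taking $x=x_0$, we see that $\ell(k)=0$ whenever $(u|k)=0$. So $\ell(k)=\chi(u,r)(u|k)$ for a scalar $\chi(u,r)$, and
\[
\psi(x,k+r)=\chi(u,r)\,\psi(x,k)\qquad\text{if }(u|k)\neq0 .
\]
Take $x=x_0$ again, with $k$ outside finitely many affine hyperplanes. We find that $\chi(u,r)=\chi(r)$ is non-zero and independent of $u$, and that $\chi(r+s)=\chi(r)\chi(s)$. Replacing $t^k$ by $\chi(k)t^k$, we may assume that $\chi=1$. Then $\cS_n$ acts naturally. Also $\psi(x,k)=\psi(x,l)$ for linearly independent $k$ and $l$, and hence for all non-zero $k$ and $l$.

\smallskip
Now apply Lemma \ref{L:adm} to $Av$ for a non-zero weight vector $v$. By (E1), the formula $x(k)=\psi(x)t^k$ also holds for $k=0$ when $x\in\hh$. By \eqref{eval}, $\lambda=\psi|_\fh$ is dominant integral. Put $\kappa_0=\psi(K_0)$ and $\delta_0=\psi(d_0)$. Then $(\lambda,\kappa_0)\neq(0,0)$ by (V3), and after a grade shift $d_0$ acts by $\delta_0$. The theorem of Billig and Talboom now applies to $T$ and completes the proof.
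\end{proof}

\subsection{Sufficiency}
The argument of this subsection is due to Berman--Billig \cite{BB} and Billig--Zhao \cite{BZ}. We give it in a form that also covers $\tau_2^{\cS}$, where $\psi(d_0(m))$ itself need not be exp-polynomial.

Let $E^j$ be the sum of the root spaces $E_{\gamma+r}$ with $r_0=j$, and call $j$ the \emph{height}. For $j\neq0$, $E^j$ is spanned by the values of finitely many \emph{basic families}, parametrized by $m\in\ZZ^n$. These are $x\otimes t_0^jt^m$ with $x$ in a basis of $\fg$, the $t_0^jt^mK_i$, and, for $\tau^{\cS}_{n+1}$, the $t_0^jt^m(jd_i-m_id_0)$ with $1\leq i\leq n$.

\begin{lem}\label{L:finite}
Let $X=Y\otimes A$ be a weight module over $E^0$ whose $D$-weight spaces are the $Y\otimes t^k$, with $\dim Y<\infty$. Suppose that for all basic families $y,x$ of opposite heights,
\begin{equation}\label{hyp}
[y(a),x(b)]\,(w\otimes t^k)=G(a,b,k)w\otimes t^{a+b+k}
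\end{equation}
with an exp-polynomial function $G$ taking values in $\operatorname{End}Y$. Then $X$ is an $E^0$-submodule of a quasi-finite $E$-module in which $E^jX=0$ for all $j>0$.
\end{lem}

\begin{proof}
Induce $X$ from $\bigoplus_{j\geq0}E^j$ to $E$, and let $L(X)$ be the quotient by the largest submodule contained in negative heights. A vector of height $-j$ in $L(X)$ is zero if it is killed by all products of basic families of positive heights with sum $j$.

A \emph{polynomial family} of height $j$ is an $E^j$-valued function
\[
(m_1,\dots,m_p)\longmapsto\sum_if_i(m_1,\dots,m_p)\,x_i\,t_0^jt^{m_1+\dots+m_p}.
\]
Here the $f_i$ are polynomials, and $x_i$ runs through a basis of $\fg\oplus\sum\CC K_l\oplus\sum\CC d_l$. By \eqref{brackets}, a bracket of polynomial families in disjoint variables is a polynomial family. If $j\neq0$, a polynomial family is a combination of basic families with polynomial coefficients. So the analogue of \eqref{hyp} holds for the bracket of any two polynomial families of opposite non-zero heights. Call such a bracket \emph{neutral}.

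Consider a word of total height zero, in disjoint variables, whose letters are neutral or are polynomial families of non-zero height. We claim that it acts on $Y\otimes t^k$ by an exp-polynomial function of $k$ and its variables, followed by the appropriate shift of degree. This is clear if all letters are neutral. Otherwise, move the rightmost letter of positive height to the right end, where it kills $X$. Each commutator that arises gives a shorter word of the same kind. The claim follows by induction on the length.

Fix a graded component of $L(X)$ of height $-j<0$. It is spanned by vectors
\[
v=x_1(b_1)\cdots x_p(b_p)(w\otimes t^k),
\]
with finitely many choices for the basic families $x_i$ of negative height. An element of the component is determined by its images under the words $y_1(a_1)\cdots y_q(a_q)$ in basic families of positive heights with sum $j$. There are finitely many choices for the $y_i$, and each choice gives a $Y$-valued function of $(a_1,\dots,a_q)$. For $v$ as above, this function is exp-polynomial jointly in the $a_i$, the $b_i$ and $k$. It is thus a finite sum of products of a function of the $a_i$ and a function of the remaining variables. So all these functions of $(a_1,\dots,a_q)$ lie in a fixed finite-dimensional space, and the component is finite-dimensional.
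\end{proof}

\begin{prop}\label{P:suff}
If $T$ is one of the modules in the conclusions of Propositions \ref{P:nec1} and \ref{P:nec2}, then $V_\phi(T)$ is quasi-finite with non-trivial core action.
\end{prop}

\begin{proof}
Write $L_\lambda$ for the irreducible $\fg$-module with highest weight $\lambda$.

For $T=A_\psi$, take $Y=L_{\lambda_1}\otimes\dots\otimes L_{\lambda_s}$ with the data of \eqref{eval}. Let $x\otimes t^m\in\fg\otimes A$ act on $X=Y\otimes A$ by $\sum_ia_i^mx_{(i)}\otimes t^m$, where $x_{(i)}$ acts on the $i$-th factor. Let the remaining summands of $E^0$ act on $A$ by the formulas that define $A_\psi$. Then \eqref{hyp} holds by admissibility. For $\tau_2^{\cS}$, the elements $d_0(m)$ occur only in the brackets \eqref{yy}, where they carry the factor $m^2$.

For $T=T(\lambda,\kappa_0,\delta_0,W,\xi)$, take $Y=L_\lambda\otimes W$. Let $x\otimes t^m$ act by $x\otimes1\otimes t^m$, and let the remaining summands act on $W\otimes A$ as on $T$. Then \eqref{hyp} holds with $G$ polynomial.

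In both cases $X$ contains a copy of $T$ killed by $\mathfrak n^+\otimes A$. Apply Lemma \ref{L:finite}, (V2) and (V3).
\end{proof}

\section{Main results}\label{S6}

In this section, we combine the results of Sections \ref{S4} and \ref{S5}.

\begin{thm}\label{T:main}
Let $E$ be any EALA of positive nullity or, more generally, any Lie algebra satisfying \textup{(H1)--(H3)}. Let $V$ be an irreducible quasi-finite $E$-module with non-trivial core action. Then
\[
V\cong V_\phi(T)
\]
for a unique homomorphism $\phi:\Lambda\to\ZZ$ that is zero or surjective, and for an irreducible $\ft_\phi$-module $T$ that is unique up to isomorphism. The module $T$ is uniformly bounded. Moreover:
\begin{enumerate}
\item $\phi=0$ if and only if $V$ is uniformly bounded, if and only if $V$ is integrable of level zero.
\item In all other cases $V$ is of highest weight type, $\dim V(k)$ is bounded on each half-space $\{k:\phi(k)\geq j\}$, and $K(k)$ acts by zero for all $k\in\ker\phi$.
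\end{enumerate}
\end{thm}

\begin{proof}
If $V$ is integrable of level zero, then it is uniformly bounded by Proposition \ref{P:zero}. If it is uniformly bounded, then it has finitely many $\fh$-weights by Lemma \ref{L:bounded}, so $V\cong V_0(T)$ by (V1). If $V\cong V_0(T)$, then its $\fh$-weights are bounded above in the dominance order and $\cW$-invariant, hence finite in number. So $V$ is integrable of level zero by Lemma \ref{L:bounded}. Thus these three conditions are equivalent. When they hold, $\operatorname{supp}V$ contains a coset of $\Lambda'$, so $V$ is not isomorphic to any $V_\phi(T)$ with $\phi\neq0$.

When they fail, Corollary \ref{C:hw} and Proposition \ref{P:top}(1) give $\phi$, $T$ and (2). The homomorphism $\phi$ is unique by Proposition \ref{P:top}(3). In both cases $T$ is determined by (V1).
\end{proof}

\begin{rmk}
\
\begin{enumerate}
\item For untwisted EALAs of nullity $2$, Theorem \ref{T:main} gives the dichotomy of \cite[Theorem 11.3]{P1}. In higher nullity it shows that the restricted generalized highest weight modules of \cite[Theorem 11.5]{P1} are all of highest weight type.
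\item The theorem also applies to twisted EALAs, to EALAs coordinatized by arbitrary quantum tori, and to toroidal and full toroidal Lie algebras. For full toroidal Lie algebras it gives a new proof of the dichotomy of \cite{P2} for modules with non-trivial core action.
\end{enumerate}
\end{rmk}

\begin{thm}\label{T:list}
Let $E$ be $\tau^{tor}_{n+1}$, $\tau^M_{n+1}$ or $\tau^{\cS}_{n+1}$, where $n\geq1$. Consider the irreducible quasi-finite $E$-modules with non-trivial core action that are not integrable of level zero. Up to a twist by $GL(n+1,\ZZ)$ and a grade shift, they are precisely the modules $V_\phi(T)$ with $\phi(r)=r_0$ and $T$ as follows.
\begin{enumerate}
\item For $\tau^{tor}_{n+1}$: $T=A_\psi$, with $\psi$ non-zero and admissible.
\item For $\tau^M_{n+1}$: $T=A_\psi$, with $\psi$ non-zero and admissible and $\kappa=0$.
\item For $\tau^{\cS}_2$: $T=A_\psi$, where $\psi$ is non-zero and admissible on $\hh\otimes A$ and $m\mapsto m^2\psi(t_1^md_0)$ is exp-polynomial.
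\item For $\tau^{\cS}_{n+1}$ with $n\geq2$: $T=T(\lambda,\kappa_0,\delta_0,W,\xi)$, with $(\lambda,\kappa_0)\neq(0,0)$.
\end{enumerate}
\end{thm}

\begin{proof}
The group $GL(n+1,\ZZ)$ is transitive on the surjective homomorphisms $\ZZ^{n+1}\to\ZZ$. So (1), (3) and (4) follow from Theorem \ref{T:main} and Propositions \ref{P:nec1}, \ref{P:nec2} and \ref{P:suff}. By (V3), a module in (1) factors through $\tau^M_{n+1}$ if and only if $\kappa(m)=0$ for all $m\neq0$. By (E1), this means that $\kappa=0$, which proves (2).
\end{proof}

\begin{rmk}
\
\begin{enumerate}
\item The level zero integrable modules with non-trivial core action over these algebras were classified in \cite{E1,E2,CLT,TB}. Together with those results, Theorem \ref{T:list} gives all the irreducible quasi-finite modules with non-trivial core action.
\item Many modules in the list were constructed earlier \cite{BB,B}. Finiteness criteria related to (1) appear in \cite{E2,EF}, and the integrable cases of (3) and (4) are treated in \cite{CLT,ESB}. The main point of Theorem \ref{T:list} is that the list is exhaustive in every nullity, with no integrability assumption.
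\item For a general EALA we do not list the uniformly bounded $\ft_\phi$-modules $T$, nor do we decide for which of them $V_\phi(T)$ is quasi-finite. Theorem \ref{T:list} shows that both answers depend on $\mathcal D$. Modules with trivial core action are modules over $\mathcal D$ and are not considered here.
\end{enumerate}
\end{rmk}

\end{document}
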